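# Finite time singularities of higher order Yang-Mills flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k\ge1$ the gradient flow of $\frac12\int|\nabla^{(k)}F|^2$ can become singular in finite time in its critical dimension $2(k+2)$. Consequently the range of dimensions in Kelleher's long time existence theorem is optimal, and Waldron's theorem for the case $k=0$ has no higher order analogue.

## 1. Introduction

### 1.1. Background

Let $E\to(M,g)$ be a Euclidean vector bundle over a closed Riemannian $n$-manifold. For an integer $k\ge0$, the *Yang-Mills $k$-energy* of a metric connection $\nabla$ and the *Yang-Mills $k$-flow* are
$$\mathcal{YM}_k(\nabla)=\tfrac12\int_M|\nabla^{(k)}F_\nabla|^2\,dV_g,\qquad \frac{\partial\nabla_t}{\partial t}=-\operatorname{Grad}\mathcal{YM}_k(\nabla_t),$$
where the gradient is taken in $L^2$. The energy is scale invariant in the critical dimension $n=2(k+2)$.

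For $k=0$ the question of long time existence is settled. Solutions are global for $n=2,3$ by Råde [Ra], and can blow up for $n\ge5$ by Naito [Na]. In dimension four Struwe [St] described the possible singularities, and Waldron [Wa] proved that none occurs in finite time.

The flows with $k\ge1$ were introduced by Kelleher [Ke, Theorem A]. She proved long time existence for $2\le n<2(k+2)$. For $n=2(k+2)$ she showed that a finite time singularity, if there is one, concentrates the $L^{k+2}$ norm of curvature at finitely many points. Analogous results for coupled functionals are due to Saratchandran [Sa] and Zhang [Zh]. To our knowledge, it has remained open for every $k\ge1$ whether such singularities occur.

For maps, critical blowup is known for harmonic map flow [CDY] and biharmonic map flow [LY]. The latter proof follows a strategy going back to Qing and Tian [QT]: a global solution would have an asymptotic limit, and topology forbids that limit. We use the same overall strategy for $k\ge2$.

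### 1.2. Main results and outline

**Theorem A.** *Let $k\ge1$ and $n=2(k+2)$. There are a closed Riemannian $n$-manifold $(M,g)$, a bundle $E\to M$ and a smooth metric connection on $E$ whose Yang-Mills $k$-flow has maximal existence time $T<\infty$, with $\limsup_{t\nearrow T}\|F_{\nabla_t}\|_{L^\infty}=\infty$. One may take*

1. *for $k=1$, a rotationally symmetric metric on $M=S^6$, and $E=TS^6$;*
2. *for $k\ge2$, a Kähler metric on $M=\mathbb{CP}^{k+2}$, and $E$ a sum of $k+2$ complex line bundles.*

Together with Kelleher's subcritical theorem this gives the exact range of long time existence.

**Theorem B.** *Let $k\ge1$ and $n\ge2$. The Yang-Mills $k$-flow exists for all time, for all smooth initial connections over all closed $n$-manifolds, if and only if $n<2(k+2)$.*

**Remark 1.1.** For $k\ge2$ we work with circle invariant connections of large weight $p$. Atiyah [At] interpreted such connections in dimension four as monopoles, and Sibner, Sibner and Uhlenbeck [SSU] applied min-max to a noncontractible loop of them. We borrow both ideas. The new feature for $k\ge1$ is that connections with parallel curvature have zero energy. Heuristically, such a background drives a thin ring of energy $O(p)$ into a fixed point of the action. The rigorous statement is the gradient inequality of Theorem 3.7.

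**Remark 1.2.** The metrics are specially chosen, and we obtain no blowup rate. For $k\ge2$ we show that some point of an explicit path of initial connections blows up, without identifying the point.

We set up the invariant connections in §2. The estimates of §3 are arranged as follows.

- **§3.1 Low order estimates.** Lower order norms are controlled by a linear abelian problem.
- **§3.2 Regularity estimates.** We estimate connections whose gradient is small.
- **§3.3 A Pohozaev inequality.** We measure the force toward the fixed point.
- **§3.4 The gradient inequality.** We rule out almost critical connections of positive energy $O(p)$.

Theorems A and B are proved in §4. The Sobolev inequalities we use are collected in §5.

### 1.3. Notation and conventions

We write $F=F_\nabla$, $\Theta=\nabla^{(k)}F$, $D$ for the covariant exterior derivative, $(\cdot,\cdot)$ for the $L^2$ product, and $\mathbf i=\sqrt{-1}$. Hermitian bundles are regarded as Euclidean ones. We use two facts from [Ke, §3].

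**(F1)** Smooth initial data have a unique smooth solution on a maximal interval $[0,T)$, and if $T<\infty$ then $F$ is unbounded. By uniqueness the flow preserves symmetries, including a parallel complex structure on $E$. The solution comes from a strictly parabolic system by gauge fixing, so on compact time intervals it depends continuously on the data in $C^\infty$.

**(F2)** If $0<\ell\le1$ and $|F|\le\ell^{-2}$ on $M\times[t-\ell^{2k+2},t]$, then $|\nabla F|\le C\ell^{-3}$ at time $t$, with $C=C(M,g,k,\operatorname{rank}E)$. This is the rescaled form of Kelleher's local smoothing estimates.

## 2. Preliminary computations

### 2.1. General variations

If $\nabla$ varies with velocity $\psi$, then $\delta F=D\psi$ and $\delta(\nabla T)=\nabla\delta T+[\psi,T]$ for $\operatorname{End}E$-valued tensors $T$. Hence
$$(\operatorname{Grad}\mathcal{YM}_k,\psi)=(\Theta,\delta\Theta),\qquad \delta\Theta=\nabla^{(k)}D\psi+\sum_{a+b=k-1}\nabla^{(a)}[\psi,\nabla^{(b)}F].\tag{2.1}$$

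### 2.2. Circle invariant connections

Until the end of §4.1 we assume $k\ge2$ and put $m=k+2$, $n=2m$.

Write $M=\mathbb{CP}^m=\mathbb C^m\cup Z$, with origin $o$. Let $X$ generate the action $z\mapsto e^{\mathbf it}z$, whose fixed set is $\{o\}\cup Z$. Let $\eta$ be the standard contact form of $S^{2m-1}$, with $\eta(X)=1$, and put $\kappa=d\eta$. On $M\setminus(\{o\}\cup Z)=(0,1)\times S^{2m-1}$ set
$$g=\Psi(\mu)^{-1}d\mu^2+\Psi(\mu)\eta^2+2\mu\,g_{FS},\qquad\omega=d(\mu\eta).$$
Here $g_{FS}$ is the quotient metric of the unit sphere, and $\Psi>0$ is smooth, equal to $2\mu(1+2\mu)$ near $0$ and to $2(1-\mu)$ near $1$. This extends to a Kähler metric on $M$ (Calabi's ansatz), with $d\mu=-\iota_X\omega$. Let $r$ be the distance to $o$. On some ball $\{r\le r_0\}$, $r_0\le1$, the metric is complex hyperbolic and $\mu=\frac12\sinh^2r$.

Let $p,Q$ be positive integers, and put $\sigma=1+Q\mu$ and $H_0=\operatorname{diag}(1,\dots,m)$. The connection $\nabla^0=d+\mathbf ipQ\mu\eta H_0$ over $\mathbb C^m$ extends to a sum of Hermitian line bundles $E=\bigoplus_{\nu=1}^mL_\nu$ over $M$. Its curvature $\mathbf ipQ\omega H_0$ is parallel, so $\nabla^0$ is stationary. Lift the circle action to $E$ with generator $\mathcal X=X-\mathbf ipH_0$ on sections.

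For an invariant unitary connection $\nabla$ put $\Sigma=\nabla_X-\mathcal X$. Invariance gives $\nabla\Sigma=-\iota_XF$. It also gives $[\Sigma,T]=\mathcal L_XT$ for every invariant $\operatorname{End}E$-valued tensor $T$, where $\mathcal L_XT=\nabla_XT+\nabla X*T$. Define
$$H=\frac{\Sigma}{\mathbf ip\sigma},\qquad G=F-\mathbf ipQ\,\omega H .$$
Then $H$ is Hermitian and equals $H_0$ on the fixed set. For $\nabla^0$ we have $H=H_0$ and $G=0$. In general
$$\nabla H=\frac{\mathbf i\,\iota_XG}{p\sigma},\qquad[H,T]=\frac{\mathcal L_XT}{\mathbf ip\sigma},\qquad\nabla F=\nabla G-\frac Q\sigma\,\iota_XG\otimes\omega.\tag{2.2}$$

Let $\rho_i=2^{-i}r_0$, $\Omega_0=\{r>r_0/2\}$, and $\Omega_i=\{\rho_i/2<r<2\rho_i\}$ for $i\ge1$. Put $\tilde\Omega_i=\Omega_{i-1}\cup\Omega_i\cup\Omega_{i+1}$, omitting negative indices. **Norms over $\Omega_i$ and $\tilde\Omega_i$ are taken in the rescaled metric $\rho_i^{-2}g$**, and Sobolev norms are defined with $\nabla$. Set
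$$N_i=\|G\|_{H^k(\Omega_i)},\quad N_i^\pm=\|G\|_{H^{k\pm1}(\Omega_i)},\quad\theta_i=\|\Theta\|_{L^2(\Omega_i)},$$
$$\tilde N_i=N_{i-1}+N_i+N_{i+1},\quad\mathcal N^2=\sum_iN_i^2,\quad\gamma=\|\operatorname{Grad}\mathcal{YM}_k\|_{L^2(M,g)},\quad\gamma_i=\rho_i^{k+1}\gamma .$$
The factor in $\gamma_i$ is chosen so that $|(\operatorname{Grad}\mathcal{YM}_k,\psi)|\le\gamma_i\|\psi\|_{L^2(\tilde\Omega_i)}$ for $\psi$ supported in $\tilde\Omega_i$.

Unless stated otherwise, constants are independent of $p,Q,i$ and $\nabla$. In the rescaled metrics $X$, $1/\sigma$ and $Q\omega/\sigma$ are bounded with all derivatives, uniformly in $i$ and $Q$. So for $a\ge1$ the tensor $\nabla^{(a)}F-\nabla^{(a)}G$ is linear in $G,\dots,\nabla^{(a-1)}G$ with bounded coefficients. In particular
$$N_i\le\theta_i+CN_i^-,\qquad\theta_i\le CN_i,\qquad\mathcal{YM}_k\le C\mathcal N^2.\tag{2.3}$$

### 2.3. Abelian components

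Let $\varpi$ be the minimum of $1$ and the distance from the ordered spectrum of $H$ to $(1,\dots,m)$. Then $|\nabla\varpi|\le|\nabla H|$, and $\varpi=0$ on the fixed set. For $\nu=1,\dots,m$ put $\Phi_\nu(x)=(\arctan x)^\nu$ and
$$\pi_\nu=\Phi_\nu'(H),\qquad l_\nu=p\big(\operatorname{tr}\Phi_\nu(H)-\operatorname{tr}\Phi_\nu(H_0)\big),\qquad f_\nu=-\mathbf i\operatorname{tr}(\pi_\nu G)+Ql_\nu\omega .$$
We usually omit $\nu$. The Fourier transform of $\Phi'$ decays exponentially, so the matrix function $H\mapsto\Phi'(H)$ has bounded derivatives of all orders.

The power sums of the arctangents determine the spectrum, and their Jacobian is invertible when the spectrum is simple. Therefore
$$\varpi\le\frac Cp\sum_\nu|l_\nu|,\qquad|T|\le C\Big(\sum_\nu|\operatorname{tr}(\pi_\nu T)|+|[H,T]|+\varpi|T|\Big).\tag{2.4}$$
From (2.2), $dl=\mathbf i\operatorname{tr}(\pi\,\iota_XG)/\sigma$. With the Bianchi identity this gives
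$$d(\sigma l)=-\iota_Xf,\qquad\nabla f=-\mathbf i\operatorname{tr}(\pi\nabla F)-\mathbf i\operatorname{tr}(\nabla\pi\otimes G),\qquad|df|\le\frac Cp|X||G|^2.\tag{2.5}$$

**Lemma 2.1.** *We have $|(f,\omega)|\le C\mathcal N^2/p$ and, for every $i$,*
$$\|\sigma l\|_{L^1(\Omega_i)}\le C\Big(\|f\|_{L^1(\Omega_i)}+\frac{\mathcal N^2}p\Big),\qquad\|\varpi\|_{L^2(\Omega_i)}\le\frac Cp\Big(N_i+\frac{\mathcal N^2}p\Big).$$

*Proof.* Let $\vartheta(\mu)$ be smooth, with $\vartheta(1)=0$ and $|\vartheta|\le1$. The form $\Xi=\vartheta\,\eta\wedge\kappa^{m-2}$ is smooth away from $o$, and $|X||\Xi|\le Cr^{4-n}=Cr^{-2k}$. Stokes' theorem and (2.5) give
$$\Big|\int d\Xi\wedge f\Big|=\Big|\int\Xi\wedge df\Big|\le C\mathcal N^2/p.$$
Also $\kappa^{m-1}\wedge f=d(\sigma l)\wedge\eta\wedge\kappa^{m-1}$, and $l$ vanishes on the fixed set. Hence $\int\kappa^{m-1}\wedge f=0$. For $\vartheta=\mu^{m-1}-1$ we have $d\Xi=\omega^{m-1}-\kappa^{m-1}$, which proves the first claim.

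For general $\vartheta$, integration by parts in $\mu$ gives
$$\int d\Xi\wedge f=\int\vartheta'\,d\mu\wedge\eta\wedge\kappa^{m-2}\wedge(f-\sigma l\kappa).$$
Let $\vartheta$ decrease from $1$ to $0$ within $\Omega_i$. This bounds a weighted mean of $\sigma l$ over $\Omega_i$ by $C(\|f\|_{L^1(\Omega_i)}+\mathcal N^2/p)$. The Poincaré inequality and (2.5) give the second claim.

Since $\eta\wedge\omega=\mu\,\eta\wedge\kappa$, we may replace $f-\sigma l\kappa$ in the last integral by $-\mathbf i\operatorname{tr}(\pi G)-l\kappa$. This bounds a weighted mean of $l$ by $C(N_i+\mathcal N^2/p)$. The third claim follows from $|dl|\le C|G|$, the Poincaré inequality and (2.4). ∎

## 3. Regularity results

### 3.1. Low order estimates

We estimate $f$ by duality. The operator $\mathcal P=d^*(\nabla^*)^k\nabla^{(k)}d+(dd^*)^{k+1}$ on real $1$-forms is elliptic and self-adjoint. It is invertible: $\nabla^{(k)}d\alpha=0$ forces $d\alpha$ to be parallel, hence zero, and $b_1(M)=0$.

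Given a $2$-form $\varphi$, put $\alpha=\mathcal P^{-1}d^*\varphi$. Applying $d^*$ to the equation shows $d^*\alpha=0$, so $\varphi-(\nabla^*)^k\nabla^{(k)}d\alpha$ is coclosed. As $b_2(M)=1$, it equals $c_\varphi\omega+d^*\xi$ with $c_\varphi=(\varphi,\omega)/(\omega,\omega)$ and $\xi$ exact. Thus
$$(f,\varphi)=(\nabla^{(k)}f,\nabla^{(k)}d\alpha)+(df,\xi)+c_\varphi(f,\omega).\tag{3.1}$$

Let $\mathcal T_i$ be the set of smooth invariant $\varphi$ supported in $\Omega_i$ with $|\varphi|_g\le\rho_i^{2-n}$. The maps $\varphi\mapsto\nabla^{(a)}\alpha$, for $a\le2k$, and $\varphi\mapsto\xi$ are classical pseudodifferential operators of orders $a-2k-1$ and $-1$. Their kernels are $O(\operatorname{dist}^{-3-a})$ and $O(\operatorname{dist}^{1-n})$. Moreover $\alpha(o)=0$ by invariance. For $\varphi\in\mathcal T_i$ we therefore have $|c_\varphi|\le C4^{-i}$ and
$$\rho_j^{1+a}|\nabla^{(a)}\alpha|_g+\rho_j^{n-3}|\xi|_g\le C4^{-|i-j|}\quad\text{on }\Omega_j,\qquad0\le a\le2k.\tag{3.2}$$
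Define
$$R_i=\sup_{\nu,\ \varphi\in\mathcal T_i}\big|(\operatorname{tr}(\pi_\nu\Theta),\nabla^{(k)}d\alpha)\big|,\qquad S_i=\frac1p\Big(\sum_j4^{-|i-j|}N_j^2+Q4^{-i}\mathcal N^2\Big).$$

**Lemma 3.1.** *Given $\epsilon>0$, if $p$ is large and $\mathcal N\le p^{3/4}$, then $N_i^-\le\epsilon N_i+C_\epsilon(R_i+S_i)$ for all $i$.*

*Proof.* Put $e_0=\operatorname{tr}(\nabla\pi\otimes G)$ and $e_a=\operatorname{tr}(\nabla\pi\otimes\nabla^{(a)}F)$ for $a\ge1$. Iterating (2.5),
$$\mathbf i\nabla^{(k)}f=\operatorname{tr}(\pi\Theta)+\sum_{a=0}^{k-1}\nabla^{(k-1-a)}e_a,\qquad\|e_a\|_{L^1(\Omega_j)}\le CN_j^2/p.$$
Insert this in (3.1) and move the derivatives from $e_a$ onto $\alpha$. By (3.2), (2.5) and Lemma 2.1,
$$\|f\|_{L^1(\Omega_i)}=\sup_{\varphi\in\mathcal T_i}(f,\varphi)\le C(R_i+S_i).$$
The rescaled size of $Q\omega/\sigma$ is at most $C\min(1,Q4^{-i})$. So Lemma 2.1 gives the same bound for $\operatorname{tr}(\pi G)$. Now (2.4), (2.2) and Lemma 2.1 yield
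$$\|G\|_{L^1(\Omega_i)}\le C(R_i+S_i)+Cp^{-1/4}N_i.$$
We conclude with the interpolation inequality $N_i^-\le\frac\epsilon2N_i+C_\epsilon\|G\|_{L^1(\Omega_i)}$. ∎

**Corollary 3.2.** *If $p$ is large depending on $Q$, and $\mathcal N\le p^{3/4}$, then $\mathcal N^2\le C\,\mathcal{YM}_k(\nabla)$, with $C$ independent of $p$ and $Q$.*

*Proof.* By (3.2), $R_i\le C\sum_j4^{-|i-j|}\theta_j$. Take $\ell^2$ norms in (2.3) and Lemma 3.1, with $\epsilon$ small and fixed. This gives $\mathcal N\le C\mathcal{YM}_k^{1/2}+CQ\mathcal N^2/p$, and the last term is absorbed. ∎

### 3.2. Regularity estimates

For the rest of §3 we assume
$$\mathcal N^2\le C_1p,\qquad\gamma\le1,\tag{3.3}$$
where $C_1$ is a given constant independent of $p$ and $Q$. Other constants may depend on $C_1$.

**Lemma 3.3.** *There is $\delta_0>0$ such that, for $Q$ and $p$ large:*

1. $N_i^+\le C(\tilde N_i+\gamma_i)$ *if $i\le10$ or $\tilde N_i^2\le\delta_0p$;*
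2. $N_i^+\le Cp(\tilde N_i+\gamma_i)$ *for all $i$.*

*Proof.* Work on $\tilde\Omega_i$, and let $\zeta$ be an invariant cutoff supported there and equal to $1$ on $\Omega_i$. Put $\mathsf N=\tilde N_i$ and $\mathsf D=\|\zeta G\|_{H^{k+1}}+\mathsf N$. Then $N_i^+\le\mathsf D\le C(\|\zeta\nabla\Theta\|_{L^2}+\mathsf N)$.

Use $\psi=\zeta^2D^*F$ in (2.1), apply the Weitzenböck formula, and commute derivatives. The leading term of $\delta\Theta$ is $\zeta^2\nabla^*\nabla\Theta$. The Riemannian curvature terms annihilate the parallel form $\omega$, so they are linear in $G$ and its derivatives. By (2.2) the same is true of commutators with $\mathbf ipQ\omega H$. These linear terms have order at most $k+1$ and carry a factor $\zeta$ at order $k+1$. Hence
$$\mathsf D^2\le C\Big(\gamma_i\mathsf N+\mathsf N\mathsf D+\sum_{a+b+c\le k}\mathcal C_{abc}\Big),\qquad\mathcal C_{abc}=\int|\nabla^{(c)}\zeta^2|\,|\Theta|\,\big|[\nabla^{(a)}G,\nabla^{(b)}G]\big|.\tag{3.4}$$

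We estimate $\mathcal C_{abc}$ by Hölder's inequality and Lemma 5.1. Say that $\nabla^{(a)}G$ has $k-a$ *spare derivatives* when bounded by $\mathsf N$. It has one more when multiplied by $\zeta$ and bounded by $\mathsf D$. The three factors in $\mathcal C_{abc}$ have at least $k+c$ spare derivatives in total, and $\max(2-c,0)$ factors of $\zeta$ are available. A triple product is integrable in dimension $n$ with $k+2$ spare derivatives, and on the $(n-1)$-dimensional quotient with $k+\frac32$.

For $i>10$ we have $|X|\simeq1$, so we may work on the quotient. Interpolating for the half derivative gives $\mathcal C_{abc}\le C\mathsf D^{3/2}\mathsf N^{3/2}$. Thus $\mathsf D\le C(\gamma_i+\mathsf N+\mathsf N^3)$, which is (2) for these $i$.

To prove (1), put $P=p\inf_{\tilde\Omega_i}\sigma$. Where $\varpi<\frac14$, diagonalize $H$. Diagonal parts commute, and by (2.2) the off-diagonal part of an invariant tensor $T$ satisfies
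$$|T^\perp|\le C|T|^{1/2}|[H,T]|^{1/2}\le CP^{-1/2}\big((|X||\nabla T||T|)^{1/2}+|T|\big).$$
Where $\varpi\ge\frac14$, use $|[T,T']|\le C\varpi|T||T'|$. Put $d\mathfrak m=dV/|X|$, $\tau_a=|X|^{1/2}|\nabla^{(a)}G|$ and $\tau_\Theta=|X|^{1/2}|\Theta|$. Up to exchanging $a$ and $b$, and omitting cutoffs, three integrals result:
$$P^{-1/2}\!\int\tau_\Theta(\tau_a\tau_{a+1})^{1/2}\tau_b\,d\mathfrak m,\qquad P^{-1/2}\!\int|\Theta||\nabla^{(a)}G||\nabla^{(b)}G|\,dV,\qquad\int|X|^{-1/2}\varpi\,\tau_\Theta\tau_a\tau_b\,d\mathfrak m .$$
Using all available factors of $\zeta$, they have at least $k+\frac32$, $k+2$ and $k+2$ spare derivatives respectively. In the first, one $\zeta$ goes to the middle factor if $a=k$. In the third, the extra half derivative leaves room for a factor in $L^{2n-2}$. So
$$\mathcal C_{abc}\le C\,\mathsf D^2\,\mathsf N\Big(P^{-1/2}+\big\||X|^{-1/2}\varpi\big\|_{L^{2n-2}(d\mathfrak m)}\Big).\tag{3.5}$$

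If $i\le10$, then $P\ge Qp/C$. By (2.2) and Lemma 5.1(b),(c), the norm of $\varpi$ in (3.5) is at most $C\mathcal N/(Qp)$. The coefficient of $\mathsf D^2$ is then at most $CQ^{-1/2}$.

If $i>10$, then (2.2), Lemma 2.1 and the Sobolev inequality on the quotient bound that norm by $C(\mathsf N+C_1)/p$. When $\mathsf N^2\le\delta_0p$ with $\delta_0\le1$, the coefficient is at most $C(\delta_0^{1/2}+p^{-1/2})$.

In both cases the cubic terms can be absorbed in (3.4). This proves (1), and hence also (2) for $i\le10$. ∎

**We now fix $Q$ and $\delta_0$. From here on constants may depend on them.** Call $i$ *good* if $i\le10$ or $\tilde N_i^2\le\delta_0p$.

**Lemma 3.4.** $R_i\le C(S_i+4^{-i}\gamma)$.

*Proof.* Use $\psi=\mathbf i\,\alpha\,\pi$ in (2.1). Then $\delta\Theta=\mathbf i\pi\nabla^{(k)}d\alpha+\mathcal E$. Each term of $\mathcal E$ either differentiates $\pi$ or contains a commutator $[\pi,\nabla^{(b)}F]$. We have $[\pi,F]=[\pi,G]$. Also $[\pi,T]$ is the differential of the matrix function $\Phi'$ at $H$ applied to $[H,T]$. By (2.2) and (3.2), on $\Omega_j$ the quantity $|\mathcal E|$ is bounded by $C4^{-|i-j|}$ times a finite sum of products
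$$\prod_{t=1}^s\frac{|\nabla^{(c_t)}G|}p,\qquad s\ge1,\quad\sum_t(c_t+1)\le k+1.$$
Choose integers $d_t\ge c_t+1$ with sum $k+1$, and put $\hat N=\tilde N_j+\gamma_j\le C\sqrt p$. We claim
$$\|\nabla^{(c_t)}G\|_{L^{(2k+2)/d_t}(\Omega_j)}\le C\hat Np^{\lambda_t},\qquad\lambda_t=\frac12-\frac{d_t}{2k+2}.$$
For $j>10$, interpolating the $H^k$ and $H^{k+1}$ embeddings on the quotient bounds the left side by $CN_j^{1-\lambda_t}(N_j^+)^{\lambda_t}$, and Lemma 3.3(2) applies. For $j\le10$, use the $n$-dimensional embedding and Lemma 3.3(1).

Since $\sum\lambda_t=(s-1)/2$, each product has $L^2$ norm at most $C(\hat N/p)(\hat N/\sqrt p)^{s-1}\le C\hat N/p$. Therefore
$$R_i\le C\sum_j4^{-|i-j|}\big(\gamma_j+\tilde N_j^2/p\big).$$
Finally $\sum_j4^{-|i-j|}2^{-(k+1)j}\le C4^{-i}$, because $k\ge2$. ∎

**Corollary 3.5.** *Given $\epsilon>0$, for large $p$ and all $i$,*
$$N_i^-\le\epsilon\tilde N_i+C_\epsilon(S_i+4^{-i}\gamma).$$
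*If $i$ is good, the same bound holds for $N_i$.*

*Proof.* Combine Lemmas 3.1 and 3.4. For good $i$, use also $N_i\le\epsilon'N_i^++C_{\epsilon'}N_i^-$ and Lemma 3.3(1). ∎

### 3.3. A Pohozaev inequality

**Lemma 3.6.** *For $J\ge1$,*
$$\int_{\{r\le\rho_J\}}r^2|\Theta|^2\,dV_g\le C\Big(N_J^2+\sum_{j\ge J}\big(4^{-j}N_j+\gamma_j\big)N_j^-\Big).$$

*Proof.* For an invariant vector field $Y$ put
$$\psi=\iota_YG=\iota_YF-\beta\Sigma,\qquad\beta=\frac Q\sigma\iota_Y\omega,\qquad\mathcal S(v)=\nabla_vY-\beta(v)X.$$
Let $\mathcal S\cdot T$ denote the sum of the actions of $\mathcal S$ on all covariant slots of $T$. From $DG=\frac Q\sigma\omega\wedge\iota_XG$ and $\delta\Sigma=G(Y,X)$ we obtain
$$\delta G=\mathcal L_YG-\beta\wedge\iota_XG=\nabla_YG+\mathcal S\cdot G.$$
For invariant $T$ we have $[\psi(v),T]=[F(Y,v),T]-\beta(v)\mathcal L_XT$. The first term cancels the bundle curvature produced by commuting $\nabla_v$ with $\nabla_Y$. By induction and (2.2),
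$$\delta\Theta=\nabla_Y\Theta+\mathcal S\cdot\Theta+\sum_{a<k}B_a*\nabla^{(a)}G,$$
where the $B_a$ are smooth invariant tensors independent of $p$ and $\nabla$. The tensor $B_{k-1}$ has odd rank, and the circle contains $-1$. So $B_{k-1}(o)=0$.

Take $Y=\chi(r)\sinh r\,\partial_r$, where $\chi$ is a cutoff equal to $1$ for $r\le\rho_J$ and to $0$ for $r\ge\frac32\rho_J$. The region $r>\rho_J$ contributes $O(N_J^2)$ to $(\Theta,\delta\Theta)$.

For $r\le\rho_J$, let $\Pi$ be the orthogonal projection onto $X$ and put $\tau=\sinh^2r/\cosh r$. Then
$$\nabla Y=\cosh r\operatorname{Id}+\tau\Pi,\qquad\beta\otimes X=\beta(X)\Pi,\qquad\beta(X)=\frac{Q\sinh^2r\cosh r}{\sigma}\ge\tau.$$
The tensor $\Theta$ has $k+2=n/2$ slots. Hence the multiples of $\cosh r$ cancel, and
$$-\tfrac12(\operatorname{div}Y)|\Theta|^2+\langle\Theta,\mathcal S\cdot\Theta\rangle=-\tfrac\tau2|\Theta|^2-(\beta(X)-\tau)\langle\Theta,\Pi\cdot\Theta\rangle\le-\tfrac\tau2|\Theta|^2.$$
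Since $|B_{k-1}|\le Cr$ and $|B_a|\le C$ in this region, the terms with $B_a$ contribute at most $C\sum_{j\ge J}4^{-j}N_jN_j^-$. Lastly $|(\operatorname{Grad}\mathcal{YM}_k,\psi)|\le C\sum_{j\ge J}\gamma_jN_j^-$. Insert these bounds in (2.1). ∎

### 3.4. The gradient inequality

**Theorem 3.7.** *For large $p$, every smooth invariant connection satisfying (3.3) has $\mathcal{YM}_k(\nabla)\le C\gamma^2$.*

*Proof.* Suppose some index is not good, and let $I>10$ be the first such index. Put
$$v_i=3^{-i}+3^{-(I-i)_+},\qquad w_i=4^{-i}+4^{-(I-i)_+}.$$

Let $A=\sup_iN_i/v_i$, which is finite. Since $N_j\le C\sqrt p$, we have $S_i\le C(p^{-1/2}A+1)v_i$. Use Corollary 3.5 for $i<I$ and the bound $N_i\le C\sqrt p$ for $i\ge I$. We get
$$A\le C\sqrt p+(C\epsilon+C_\epsilon p^{-1/2})A+C_\epsilon .$$
Thus $A\le C\sqrt p$ for $\epsilon$ small and $p$ large. It follows that
$$S_i\le C\sum_j4^{-|i-j|}v_j^2+C4^{-i}\le Cw_i.$$
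Repeating the argument with $w_i$ in place of $v_i$ gives $N_i\le C\sqrt p\,w_i$.

Now apply Corollary 3.5 once more. For any prescribed $\epsilon>0$ and all large $p$,
$$N_i^-\le\epsilon\sqrt p\,w_i\quad\text{for all }i,\qquad N_i\le\epsilon\sqrt p\,w_i\quad\text{for }i<I.$$
Take $J=\lfloor I/2\rfloor$ in Lemma 3.6. Each of $w_J^2$, $\sum_{j\ge J}4^{-j}w_j^2$ and $\sum_{j\ge J}8^{-j}w_j$ is at most $C4^{-I}$. So the right side of that lemma is at most $C\epsilon p\,4^{-I}$.

On the other hand $\tilde N_I^2>\delta_0p$. For small $\epsilon$, (2.3) then bounds the left side below by $C^{-1}\delta_0p\,4^{-I}$. The constants do not depend on $I$ or $\epsilon$, so this is a contradiction.

Hence every index is good. Taking $\ell^2$ norms in Corollary 3.5 gives $\mathcal N\le C(\mathcal N^2/p+\gamma)$. Therefore $\mathcal N\le C\gamma$ for large $p$, and (2.3) completes the proof. ∎

## 4. Finite time singularities

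### 4.1. The case $k\ge2$

We first build the initial data. Fix a smooth map $u:\mathbb R^{n-1}\to U(m)$ that equals the identity outside the unit ball and generates $\pi_{2m-1}(U(m))$. Put $\lambda=r_0Q^{-1/2}$ and $\ell=\lambda/p$. On a slice to an orbit at distance $\lambda$ from $o$, set $\varsigma(y)=u(y/\ell)$. Extend $\varsigma$ by invariance to a tube about the orbit, and by the identity elsewhere. Define
$$\nabla^s=(1-s)\nabla^0+s\,\varsigma^*\nabla^0,\qquad s\in[0,1].$$

Since $p/\lambda=1/\ell$ and $Q\lambda^2\le1$, the $a$-th derivatives of $\varsigma$ are $O(\ell^{-a})$. On the tube, those of the coefficients of $\nabla^0$ are $O(\ell^{-a-1})$. So for $\nabla^s$ we have $|\nabla^{(a)}G|\le C\ell^{-a-2}$ on the tube, and $G=0$ elsewhere. The tube has volume $O(\lambda\ell^{n-1})$. Hence
$$\mathcal N^2+\mathcal{YM}_k(\nabla^s)\le C_0\lambda/\ell=C_0p,\tag{4.1}$$
with $C_0$ **independent of $p$ and $Q$**.

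**Lemma 4.1.** *If $p^{m-1}>(m-1)!$, then $\varsigma$ cannot be joined to the identity through continuous invariant unitary gauge transformations.*

*Proof.* Each level set $\{\mu=t\}$, $0<t<1$, has quotient $\mathbb{CP}^{m-1}$. Over it $E$ descends to a fixed bundle $W$, a sum of line bundles of degrees $\pm\nu p$. An invariant gauge transformation thus defines a path in $\operatorname{Aut}W$ parametrized by $t$. On the fixed set it commutes with $H_0$. So the path extends continuously to $t=0,1$, with diagonal endpoints.

A loop in $\operatorname{Aut}W$ defines by clutching a rank $m$ bundle over $\mathbb{CP}^{m-1}\times S^2$. Its top Chern number is additive and homotopy invariant. For a diagonal loop the bundle splits, and the number is divisible by $p^{m-1}$.

For the loop given by $\varsigma$, the bundle is the pullback of $W$ modified in a ball by $u$. Its top Chern number is therefore that of the bundle over $S^{2m}$ defined by $u$, which is $\pm(m-1)!$ by Bott [Bo].

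A path from the identity to $\varsigma$ would make the loop of $\varsigma$ homotopic to a product of two diagonal loops. Then $p^{m-1}$ would divide $(m-1)!$. ∎

*Proof of Theorem A for $k\ge2$.* Let $C_1$ be $C_0$ times the constant of Corollary 3.2. Fix $Q$ as in §3.2, and then fix $p$ large. Suppose the solution $\nabla^s_t$ starting at $\nabla^s$ is global for every $s\in[0,1]$.

The energy is nonincreasing, and $\mathcal N$ is continuous in $t$. By (4.1) and Corollary 3.2, we have $\mathcal N^2\le C\mathcal{YM}_k$ and $\mathcal N^2\le C_1p$ for all time. Theorem 3.7 gives
$$\frac d{dt}\mathcal{YM}_k=-\gamma^2\le-\min\{1,C^{-1}\mathcal{YM}_k\}.$$
Hence $\mathcal N\to0$ as $t\to\infty$, uniformly in $s$.

We now allow constants to depend on $p$. By the Sobolev inequality, (2.2) and Lemma 2.1, the norms $\|G\|_{L^{n/2}}$, $\|\nabla H\|_{L^{n/2}}$ and $\|\varpi\|_{L^1}$ on $M$ tend to zero uniformly in $s$. In particular $H$ is bounded in $L^n$ for large $t$. On every ball of radius $\varrho$ we then have
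$$\|F\|_{L^{n/2}(B_\varrho)}\le C(\mathcal N+\varrho).\tag{4.2}$$

We claim that $|F|$ is bounded uniformly in $s$ and $t$. Otherwise choose $(s_j,t_j,x_j)$ at which $|F|=\varrho_j^{-2}\to\infty$ is maximal among all $s$, all points and all $t\le t_j$. By continuous dependence, $t_j\to\infty$. By (F2), $|F|\ge\frac12\varrho_j^{-2}$ on a ball of radius $\varrho_j/C$. This contradicts (4.2).

Since $\nabla\Sigma=-\iota_XF$, the functions $\varpi$ are uniformly Lipschitz, so they tend to zero uniformly. Thus at some time $t$ the endomorphism $H$ has simple spectrum at every point, for every $s$.

Its ordered eigenlines form a continuous path of invariant splittings of $E$. The two endpoint connections are stationary, so this path runs from $(L_\nu)$ to $(\varsigma^{-1}L_\nu)$. Lift it to a path $h_s$ of invariant unitary gauge transformations with $h_0=\operatorname{Id}$. Then $\varsigma h_1$ is diagonal. As $M$ is simply connected, $\varsigma h_1$ has an invariant diagonal logarithm. So $\varsigma$ is joined to the identity, contradicting Lemma 4.1.

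Some $\nabla^s$ therefore has finite existence time, and its curvature is unbounded by (F1). ∎

### 4.2. The case $k=1$

Here the last sum in the proof of Lemma 3.4 loses a logarithm, and we argue directly. The notation of §§2–3 is no longer in force. The computation (4.4) below reflects the conformally invariant six-dimensional energy of Gover, Peterson and Sleigh [GPS], though we do not use their results.

**Reduction to one function.** Give $S^6$ the metric $\phi(s)^2(ds^2+g_{S^5})$, and put $h=\phi'/\phi$. Choose $h=1+Ke^{2s}$ for $s\le0$, $h'\ge-\frac14$ everywhere, and $h=-1$ for large $s$. The constant $K$ will be large. This metric is smooth at both poles.

Let $e_0$ be the radial unit vector and $\theta^1,\dots,\theta^5$ an orthonormal coframe of $S^5$, with corresponding unit vectors $e_j$. Every $SO(6)$-invariant metric connection on $TS^6$ is, in this frame, the product connection plus
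$$w(s)\sum_j\theta^j(e_j\otimes e^0-e_0\otimes e^j).$$
Smoothness means that $w$ is a smooth function of $e^{\pm2s}$ near $s=\mp\infty$, with limit $\pm1$.

Put $a=-w'$ and $b=1-w^2$. The curvature acts by $\phi^{-2}a$ on radial planes and by $\phi^{-2}b$ on tangential planes. Up to a common constant, the radial derivative contributes $5(a'-2ha)^2+10(b'-2hb)^2$ to $\phi^6|\nabla F|^2$. The tangential derivatives contribute $20(wa-hb)^2+20(wb-ha)^2$. Use $b'=2wa$ and integrate by parts. The energy is then a constant multiple of
$$\mathcal J(w)=\int_{\mathbb R}\big(L+P_1w'^2+P_2b^2\big)\,ds,\qquad L=w''^2+(8+12w^2)w'^2+(12+4w^2)b^2,$$
where $P_1=8(h^2-1)+2h'$ and $P_2=12(h^2-1)+8h'$.

After a constant rescaling of time, the flow satisfies
$$\int\phi^4\dot w\,\psi\,ds=-d\mathcal J(\psi),\qquad\frac{d\mathcal J}{dt}=-\|\dot w\|^2:=-\int\phi^4\dot w^2\,ds.\tag{4.3}$$
By approximation, this holds for all $\psi$ that decay exponentially together with two derivatives.

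With $\zeta=w'+b$, direct expansion gives
$$L=\zeta'^2+(14+2w^2-2\zeta)\zeta^2+B',\qquad B=2ww'^2-\int_{-1}^w(1-x^2)(22+10x^2)\,dx.\tag{4.4}$$
Here $B(-\infty)=-32$ and $B(\infty)=0$. Fix a cutoff $\chi$ equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$, and define
$$\mathcal R^2=\int_{-\infty}^0(\zeta'^2+\zeta^2+e^{2s}b^2)\,ds+\int_{-1}^\infty\big(w''^2+w'^2+(1+w)^2\big)\,ds.$$

**Lemma 4.2.** *For $K$ large and $\mathcal R$ small, $\mathcal J-32\ge C^{-1}\mathcal R^2$.*

*Proof.* By (4.4), $\mathcal J-32$ is the integral of
$$\chi\big[\zeta'^2+(14+2w^2-2\zeta)\zeta^2\big]+(1-\chi)L+P_1w'^2+P_2b^2-\chi'B.$$
Small $\mathcal R$ makes $\zeta$ uniformly small on $s\le0$, and $1+w$, $w'$ uniformly small on $s\ge-1$.

For $s\le-1$ use $P_1,P_2\ge20Ke^{2s}$. On $[-1,0]$ we have $|B|\le C(w'^2+b^2)$ and $\zeta'^2\ge\frac12w''^2-Cw'^2$, and these errors are absorbed for $K$ large. For $s\ge0$ the integrand is at least $w''^2+(12w^2-\frac12)w'^2+(4w^2-2)b^2$. ∎

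*Proof of Theorem A for $k=1$.* Fix $K$, and start from $w=-\tanh(s-s_0)$. Then $\zeta=0$, and both $\mathcal R^2$ and $\mathcal J-32$ are $O(e^{2s_0})$. Given a small $\epsilon>0$, take $s_0$ very negative. By Lemma 4.2 and continuity,
$$\mathcal R\le\epsilon\ \text{ on }[0,T),\qquad\int_0^T\|\dot w\|^2\,dt\le1.$$

Fix a time. On $s\le0$ we have $w'=w^2-1+\zeta$ with $|\zeta|\le C\epsilon$, and $w(-\infty)=1$, $w(0)=-1+O(\epsilon)$. It follows that $|w|\le1+C\epsilon$ and that $w$ crosses $[-0.9,0.9]$ exactly once, on an interval of bounded length. Let $s_*$ be its zero there.

For $\psi$ supported in $s\le0$, put $\xi=\psi'-2w\psi$. By (4.4),
$$d\mathcal J(\psi)=\int\Big(2\zeta'\xi'+(28+4w^2-6\zeta)\zeta\xi+4w\zeta^2\psi+2P_1w'\psi'-4P_2wb\psi\Big)ds.\tag{4.5}$$
On $s\le0$,
$$P_1=20Ke^{2s}+O(e^{4s}),\qquad P_2=40Ke^{2s}+O(e^{4s}),\qquad\|e^sw'\|_{L^2}+\|e^sb\|_{L^2}\le C\epsilon.$$

*A weighted estimate.* Smoothness at the pole gives $\zeta=O(e^{4s})$. So $I^2=\int_{-\infty}^0e^{-2s}(\zeta'^2+\zeta^2)\,ds$ is finite. Solve
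$$\psi_0'-2w\psi_0=e^{-2s}\zeta,\qquad\psi_0(s_*)=0.$$
On either side of $s_*$, the kernel taking $e^{-s}\zeta$ to $e^s\psi_0$ is at most $Ce^{-0.8|s-s'|}$. Hence $\|e^s\psi_0\|_{H^2(-\infty,0)}\le CI$.

Take $\psi=\chi\psi_0$ in (4.5). On $s\le-1$ the first two terms are at least $e^{-2s}(\zeta'^2+\zeta^2)$. All remaining contributions are $O(\epsilon I^2+\epsilon I+\epsilon^2)$. Since $|d\mathcal J(\psi)|\le C\|\dot w\|I$ by (4.3), we obtain
$$I\le C(\|\dot w\|+\epsilon).\tag{4.6}$$

*The drift.* Put $v=1-w$ and take $\psi=\chi e^{-2s}v^2$. On $s\le-1$ we have $\xi=-2e^{-2s}v\zeta$. So the first three terms of (4.5) contribute $O(I^2+\epsilon)$. Up to $O(\epsilon)$, the last two contribute
$$K\int_{-\infty}^{-1}\big(-80w'(v^2+vw')-160wbv^2\big)\,ds=240K\int_{-\infty}^{-1}wv^2w'\,ds+O\Big(\int_{-\infty}^0|\zeta|\,ds\Big).$$
Here we used $w'+b=\zeta$. The right side equals $320K+O(\epsilon+I)$, because $\int_{-1}^1x(1-x)^2dx=-\frac43$.

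The function $V(t)=-\frac13\int\chi\phi^4e^{-2s}v^3\,ds$ is bounded, and $\dot V=-d\mathcal J(\psi)$ by (4.3). For small $\epsilon$, (4.6) and Young's inequality give
$$\dot V\le-320K+C(\epsilon+I+I^2)\le-K+C\|\dot w\|^2.$$
Integration yields $KT\le C$. Thus $T<\infty$, and the curvature is unbounded by (F1). ∎

### 4.3. Supercritical dimensions

*Proof of Theorem B.* For $n<2(k+2)$, long time existence is [Ke, Theorem A(S)]. For $n=2(k+2)$ it fails by Theorem A.

For larger $n$, pull a solution from Theorem A back to the product of $M$ with a flat torus of dimension $n-2(k+2)$. The pulled back curvature and all its covariant derivatives vanish on vectors tangent to the torus. By (2.1), the gradient is a sum of contractions of these tensors, so it is the pullback of the gradient on $M$. The pulled back family therefore solves the flow, and it blows up at the same finite time. ∎

## 5. Appendix: analytic background

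We use the notation of §2, and put $d\mathfrak m=dV/|X|$. Up to a constant, this is the measure on the orbit space.

**Lemma 5.1.** *Let $U$ be $\Omega_i$ or $\tilde\Omega_i$ with its rescaled metric. The following hold with constants independent of $i$ and of the invariant unitary connection.*

*(a) The usual $n$-dimensional Sobolev inequalities hold on $U$, and $\|T\|_{H^{j-1}}\le\epsilon\|T\|_{H^j}+C_\epsilon\|T\|_{L^1}$.*

*(b) If $T$ is invariant, $0\le j\le k+1$, and $1\ge\frac1q\ge\frac12-\frac j{n-1}$, then $\||X|^{1/2}T\|_{L^q(U,d\mathfrak m)}\le C\|T\|_{H^j(U)}$.*

*(c) On $U_0=\{r>\rho_{12}\}$, an invariant Lipschitz function $u$ vanishing on $Z$ satisfies*
$$\||X|^{-1/2}u\|_{L^{2n-2}(U_0,d\mathfrak m)}\le C\||X|^{-1/2}\nabla u\|_{L^{2(n-1)/3}(U_0,d\mathfrak m)}.$$

*Proof.* (a) The Sobolev inequalities follow by iterating Kato's inequality $|\nabla|T||\le|\nabla T|$. For interpolation between derivatives, apply the one-dimensional inequality in a parallel frame along short geodesics, and average over a cone of directions. Kato's inequality then reduces the zeroth order norm to $L^1$.

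(b) Since $\mathfrak m(U)$ is bounded, we may take $\frac1q=\frac12-\frac j{n-1}$. Away from $Z$ the claim is the Sobolev inequality on the quotient, again through Kato's inequality.

Near $Z$, cover by invariant tubes $U'$ of bounded overlap, each of width comparable to $|X|$ on it. Rescaling a tube to unit size gives the scale invariant inequality
$$\||X|^{1/2}T\|_{L^q(U',d\mathfrak m)}\le C\sum_{a\le j}\|\nabla^{(a)}T\|_{L^{q_a}(U',dV)},\qquad\frac1{q_a}=\frac12-\frac{j-a}n.$$
As $q\ge q_a$, we may sum over the tubes and apply (a).

(c) The quotient of $U_0$ is $\mathbb{CP}^{m-1}\times[0,t_0)$, where $t=\operatorname{dist}(\cdot,Z)\simeq|X|$, and $d\mathfrak m$ is comparable to the product measure. With $q=2(n-1)/3$, Hardy's inequality in $t$ gives $\|t^{-3/2}u\|_{L^q}\le C\|t^{-1/2}\partial_tu\|_{L^q}$. Now apply the $(n-1)$-dimensional embedding $W^{1,q}\subset L^{2n-2}$ to $t^{-1/2}u$. ∎
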